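\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sll}{\widehat{\mathfrak{sl}}_n}
\newcommand{\sltor}{U_q'(\mathfrak{sl}_{n,tor})}
\newcommand{\MC}{\mathcal M}
\newcommand{\CC}{\mathcal C}
\numberwithin{equation}{section}
\newtheorem{df}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newenvironment{rmk}{\medskip\noindent{\bf Remark}\hskip 5pt}{\medskip}

\begin{document}
\title[Unitary toroidal modules]{Unitary highest weight modules of quantum toroidal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum toroidal algebra $\sltor$ $(n\ge3)$ depends on two parameters $q$ and $\kappa$. For real $q>1$ and arbitrary complex $\kappa$ we determine all of its irreducible highest weight modules which are unitary, in the sense that the horizontal subalgebra acts unitarily and the commuting Hamiltonians have an orthogonal eigenbasis. The answer has the shape of the Friedan--Qiu--Shenker theorem. There is a continuous series, built from the $q$-deformed Fock space. Its end points for $\kappa^n>0$ are the two values of the parameter singled out by Saito, Takemura and Uglov. Everything else belongs to a discrete series, on which $\kappa$ is quantized and whose members are labelled like the Goddard--Kent--Olive coset modules. Each module is given with an orthonormal basis and explicit matrix elements. In the types $D$ and $E$ only the trivial module is unitary.
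\end{abstract}
\maketitle

\section{Introduction}
The quantum toroidal algebra $\sltor$ of Ginzburg, Kapranov and Vasserot \cite{GKV} contains a horizontal and a vertical copy of $U_q'(\sll)$. Varagnolo and Vasserot \cite{VV}, and Saito, Takemura and Uglov \cite{STU}, showed that it acts on the $q$-deformed Fock space $F_M$. The horizontal subalgebra acts there with level 1. The vertical one acts with level 0, through Cherednik's operators with step $p=q^n\kappa^{-n}$. Two values of $p$ stand out in \cite{STU}. At $p=1$ the action descends to the irreducible level-1 module of $U_q'(\sll)$, and $p=q^{2n}$ is the subject of a companion conjecture.

These modules came from integrable models with long-range interaction. The horizontal subalgebra is the current algebra of the model, and the Cartan currents generate its commuting Hamiltonians. To be the space of states of a quantum system, a module needs a positive scalar product for which the current algebra acts unitarily and the eigenvectors of the Hamiltonians are orthogonal. For the spin Calogero--Sutherland model such an eigenbasis was found in \cite{TU1}. In this article we find all irreducible highest weight modules with this property, for all values of $\kappa$ (Theorem \ref{main}).

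In the classical limit unitary modules are obtained from wedge spaces (see \cite{KR} for the scalar case, and \cite{ER}). Their tensor products are again unitary, so continuous families occur at every level. We will see that almost none of them survive quantization. If a non-trivial unitary module exists, then $p$ is real and $|p|\notin(1,q^{2n})$. Suppose for simplicity that $p>0$. Then the highest weight is a product of at most two factors, with spectral parameters of opposite signs, and each factor is of one of the following kinds.
\begin{itemize}
\item {\em Continuous series.} The factor has level 1, and $p\le1$ or $p\ge q^{2n}$. The corresponding module is the Fock space, or at the two end points the irreducible level-1 module of $U_q'(\sll)$.
\item {\em Discrete series.} The factor has level $\ell\ge2$, and $p=q^{-2k}$ or $p=q^{2n+2k}$ for an integer $k\ge\ell$. Up to shifts of the colours and of the spectral parameter, it is determined by two dominant integral weights of $\widehat{\mathfrak{sl}}_\ell$, of levels $k-\ell$ and $k-\ell+n$.
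\end{itemize}
Conversely, all these highest weights give unitary modules. This is a toroidal counterpart of the theorems of Friedan, Qiu and Shenker \cite{FQS} and of Goddard, Kent and Olive \cite{GKO}. In particular the two special values of \cite{STU} are the boundary of the region of unitarity.

Let us say what we owe to earlier work. Modules with a diagonal action of the Cartan currents were studied for Yangians by Nazarov and Tarasov \cite{NT}. Snakes and non-intersecting paths were used to describe them by Mukhin and Young \cite{MY}. For toroidal algebras, bases of this kind are constructed in \cite{FJMM}, and Freitas and Mukhin \cite{FM} have recently classified the thin locally finite modules when $q$ and $\kappa$ are multiplicatively independent. That assumption excludes the whole discrete series. For modules at special parameters compare \cite{TU2,BMRT}, the case $n=1$ in \cite{FFJMM}, and the coloured Burge conditions in \cite{Ma}. Following the signs of norms along an eigenbasis is the method of Etingof, Stoica and Griffeth for Cherednik algebras \cite{ES,Gr}. Thus we make no claim of novelty for the path combinatorics. What is new is the positivity of the modules in the list and, above all, the completeness of the list, with no assumption on $\kappa$. We do not treat $n=1,2$, the non-simply-laced types, or modules without a highest weight.

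In section \ref{sec:spec} we show that the spectrum of a unitary module obeys a local exclusion rule. In section \ref{sec:constr} we construct the modules, and in section \ref{sec:class} we prove that there are no others. Section \ref{sec:cons} contains the consequences.

\section{Quantum toroidal algebras and unitary modules}
\subsection{}
Fix an integer $n\ge3$, a real number $q>1$ and $\kappa\in\C^\times$. Let $(a_{ij})_{i,j\in\Z/n\Z}$ be the Cartan matrix of $\sll$. We call its indices colours. Put $\mu_{i,i+1}=-1$, $\mu_{i+1,i}=1$, and $\mu_{ij}=0$ otherwise, and set
$$g_{ij}(z,w)=\kappa^{\mu_{ij}}z-q^{a_{ij}}w,\qquad h_{ij}(z,w)=q^{a_{ij}}\kappa^{\mu_{ij}}z-w .$$
The rational functions $\gamma_{ij}=g_{ij}/h_{ij}$ satisfy $\gamma_{ij}(z,w)\gamma_{ji}(w,z)=1$ and $\gamma_{ii}(z,z)=-1$.

As on the Fock space, we let the vertical central element act trivially. The resulting quotient $U$ of $\sltor$ is generated by the coefficients of the series
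$$E_i(z)=\sum_{k\in\Z}E_{i,k}z^{-k},\qquad F_i(z)=\sum_{k\in\Z}F_{i,k}z^{-k},$$
$$K_i^\pm(z)=K_i^{\pm1}\exp\Big(\pm(q-q^{-1})\sum_{k\ge1}H_{i,\pm k}z^{\mp k}\Big).$$
The series $K_i^\pm(z)$ commute with each other. With $\delta(z)=\sum_{k\in\Z}z^k$, $g=g_{ij}(z,w)$ and $h=h_{ij}(z,w)$, the remaining relations are
\begin{gather}
g\,K_i^\pm(z)E_j(w)=h\,E_j(w)K_i^\pm(z),\quad h\,K_i^\pm(z)F_j(w)=g\,F_j(w)K_i^\pm(z),\label{KF}\\
[E_i(z),F_j(w)]=\delta_{ij}\,\delta(w/z)\,\frac{K_i^+(z)-K_i^-(z)}{q-q^{-1}},\label{EF}\\
g\,E_i(z)E_j(w)=h\,E_j(w)E_i(z),\quad h\,F_i(z)F_j(w)=g\,F_j(w)F_i(z),\label{FF}
\end{gather}
and, for $i\ne j$, $s=1-a_{ij}$ and $X=E,F$,
\begin{equation}\label{Serre}
\sum_{\sigma\in\mathfrak S_s}\sum_{r=0}^s(-1)^r\begin{bmatrix}s\\r\end{bmatrix}
X_i(z_{\sigma(1)})\cdots X_i(z_{\sigma(r)})X_j(w)X_i(z_{\sigma(r+1)})\cdots X_i(z_{\sigma(s)})=0 .
\end{equation}
The horizontal subalgebra is generated by $E_{i,0}$, $F_{i,0}$ and $K_i^{\pm1}$. The substitution $z\mapsto z^{-1}$, $K^\pm\mapsto K^\mp$ replaces $(q,\kappa)$ by $(q^{-1},\kappa^{-1})$, so our results also cover $0<q<1$.

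A highest weight vector is a joint eigenvector of the $K_i^\pm(z)$ which is killed by all $E_i(z)$. For each eigenvalue $\Psi=(\Psi_i^\pm(z))$ there is a unique irreducible module $L(\Psi)$ generated by such a vector \cite{Mi}.

\begin{df}\label{def:unitary}
A $U$-module $V$ is unitary if it has a positive definite Hermitian form such that

$(1)$ the $K_i$ are positive operators and $E_{i,0}^*=F_{i,0}$;

$(2)$ $V$ is the orthogonal direct sum of the joint eigenspaces $V_\Phi$ of the series $K_i^\pm(z)$.
\end{df}

We do not require the $H_{i,k}$ to be self-adjoint, and we put no condition on the adjoints of the other modes. For the modules which we will find, if $\kappa$ and the spectral parameters are real, then $E_{i,k}^*=F_{i,k}$ and $H_{i,k}^*=H_{i,k}$ for all $k$.

\subsection{}
We use the notation of $q$-characters \cite{FR}. To a Laurent monomial $m=\prod Y_{i,y}^{u_{i,y}}$ $(y\in\C^\times)$ we attach the rational functions
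$$\Psi_i^m(z)=\prod_y\Big(\frac{qz-y}{z-qy}\Big)^{u_{i,y}} .$$
They determine $m$. We identify $m$ with the eigenvalue given by their expansions at $\infty$ and $0$, and we write $L(m)$, $V_m$. The horizontal level of $L(m)$ is $\sum u_{i,y}$. Put
$$A_{j,x}=Y_{j,qx}\,Y_{j,x/q}\,Y_{j+1,x/\kappa}^{-1}\,Y_{j-1,\kappa x}^{-1}.$$
Multiplication of $m$ by $A_{j,x}^{-1}$ multiplies $\Psi^m_i(z)$ by $\gamma_{ij}(z,x)$. If $\Psi_i^m$ has only simple poles, we define numbers $r_{i,x}(m)$, almost all zero, by
\begin{equation}\label{res}
\Psi_i^m(z)=\Psi_i^m(0)+(q-q^{-1})\sum_xr_{i,x}(m)\frac z{z-x}.
\end{equation}
Finally let
$$X_i^+(m)=\{qy\mid u_{i,y}>0\},\qquad X_i^-(m)=\{y/q\mid u_{i,y}<0\}.$$

\begin{df}
A monomial is $i$-separated if $|u_{i,y}|\le1$ for all $y$, the sets $X_i^+$ and $X_i^-$ are disjoint, and the ratio of any two distinct elements of $X_i^+\cup X_i^-$ lies in $\R\setminus(q^{-2},q^2)$. It is separated if it is $i$-separated for all $i$.
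\end{df}

\begin{lemma}\label{signs}
Let $m$ be $i$-separated. Then $\Psi_i^m$ has simple poles, the $r_{i,x}(m)$ are real, and
\begin{align*}
r_{i,x}(m)>0&\iff x\in X_i^+\text{ and }q^2x\notin X_i^+,\\
r_{i,x}(m)<0&\iff x\in X_i^-\text{ and }q^{-2}x\notin X_i^-.
\end{align*}
In the first case $mA_{i,x}^{-1}$ is $i$-separated, and its sets $X^\pm_i$ are obtained by moving $x$ from $X_i^+$ to $X_i^-$.
\end{lemma}
\begin{proof}
An element $x'$ of $X_i^+$, respectively of $X_i^-$, contributes to $\Psi_i^m$ the factor
$$\frac{qz-q^{-1}x'}{z-x'},\qquad\text{respectively}\qquad\frac{z-q^2x'}{q(z-x')}.$$
Taken alone, these factors have $r_{i,x'}=1$ and $r_{i,x'}=-1$. At any other point $x$ of $X_i^+\cup X_i^-$ they are non-negative. The first vanishes only if $x'=q^2x$, and the second only if $x'=q^{-2}x$. We cannot have $x\in X_i^-$ and $q^2x\in X_i^+$, since both conditions concern the sign of $u_{i,qx}$. This gives the two equivalences. If $r_{i,x}(m)>0$, then $u_{i,x/q}=1$ and $u_{i,qx}=0$, and the last assertion follows.
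\end{proof}

\section{The spectrum of a unitary module}\label{sec:spec}
In this section $V$ is a unitary module in which every vector is killed by all sufficiently long products of the $E_{i,k}$. Highest weight modules and Fock spaces have this finiteness property. An eigenvalue $\Phi$ is said to occur if $V_\Phi\ne0$.

\begin{lemma}\label{modes}
There are operators $E_i[x]$, $F_i[x]$ $(x\in\C^\times)$, almost all of which kill any given vector, such that
$$E_i(z)=\sum_x\delta(x/z)E_i[x],\qquad F_i(z)=\sum_x\delta(x/z)F_i[x],\qquad E_i[x]^*=F_i[x].$$
The operator $F_j[x]$ multiplies the eigenvalue $\Phi_i(z)$ by $\gamma_{ij}(z,x)$. If $\Phi$ occurs, then each $\Phi_i$ is a rational function of the form \eqref{res}, with real coefficients $r_{i,x}(\Phi)$. On $V_\Phi$ the operator $F_i[x]$ is injective if $r_{i,x}(\Phi)>0$ and is zero otherwise. The operator $E_i[x]$ is injective if $r_{i,x}(\Phi)<0$ and is zero otherwise.
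\end{lemma}
\begin{proof}
Let $v\in V_\Phi$, and let $\pi$ be the projection onto $V_{\Phi'}$. By \eqref{KF},
$$[H_{j,\pm1},F_{j,k}]=-(q+q^{-1})F_{j,k\pm1}.$$
Hence either all $\pi F_{j,k}v$ vanish, or $\pi F_{j,k}v=x^k\pi F_{j,0}v$ for some $x\ne0$. In the second case \eqref{KF} gives $\Phi'_i(z)=\Phi_i(z)\gamma_{ij}(z,x)$. This defines $F_j[x]$, and $E_j[x]$ is defined in the same way. They are the components of $F_{j,0}$ and $E_{j,0}$ between eigenspaces, so they are adjoint to each other.

The series $\delta(x/z)$ are linearly independent. Therefore the component of \eqref{EF} which preserves $V_\Phi$ shows that $[E_i[x],F_i[x]]$ acts on $V_\Phi$ by a scalar $r=r_{i,x}(\Phi)$, and that
$$\Phi_i^+(z)-\Phi_i^-(z)=(q-q^{-1})\sum_xr_{i,x}(\Phi)\,\delta(x/z).$$
This is equivalent to \eqref{res}. Write $E=E_i[x]$ and $F=F_i[x]$. We have $\|Fv\|^2-\|Ev\|^2=r\|v\|^2$. So $r$ is real, $F$ is injective if $r>0$, and $E$ is injective if $r<0$. The relations \eqref{FF} at $z=w=x$ give $E^2=F^2=0$. Consequently
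$$\|EFv\|^2=\langle EFv,\,rv+FEv\rangle=r\|Fv\|^2 .$$
If $r\le0$, this forces $EFv=0$ and hence $Fv=0$. The argument for $E$ is the same.
\end{proof}

\begin{prop}\label{spectrum}
Every eigenvalue which occurs in $V$ is a separated monomial. If $m$ occurs and $r_{i,x}(m)>0$, then $mA_{i,x}^{-1}$ occurs.
\end{prop}
\begin{proof}
Only the first statement needs a proof. Fix $i$, and suppose first that $E_i(z)$ kills $V_\Phi$, that is, all $r_{i,x}(\Phi)\ge0$.

A unitary highest weight module of $U_q(\mathfrak{sl}_2)$ with positive $K$ is finite-dimensional. Hence $V$ is a sum of finite-dimensional modules over $E_{i,0},F_{i,0},K_i^{\pm1}$. Let $W$ be the module generated by a non-zero vector of $V_\Phi$ under the currents of colour $i$. The eigenvalues of $K_i$ on $W$ are bounded above and are stable under inversion, so they are finite in number. By Lemma \ref{modes} each eigenspace is finite-dimensional. Thus $W$ is a finite-dimensional highest weight module of type 1 over the quantum loop algebra of $\mathfrak{sl}_2$. By the theorem of Chari and Pressley \cite{CP} its highest weight is given by a Drinfeld polynomial:
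$$\Phi_i(z)=\prod_{x\in X}\frac{qz-q^{-1}x}{z-x}$$
for a finite multiset $X\subset\C^\times$.

Let $x,y$ be two poles of $\Phi_i$, and suppose that $y/x\notin\R$. The operator $F_i[x]$ is injective on $V_\Phi$. It multiplies $r_{i,y}$ by $(y-q^2x)/(q^2y-x)$, which is not real. This contradicts Lemma \ref{modes}. Every element of $X$ is a pole times a power of $q^{-2}$. So after rescaling $z$ we may assume $X\subset\R$.

The function
$$\frac{\Phi_i(z)}z=\frac{q^{-|X|}}z+(q-q^{-1})\sum_x\frac{r_{i,x}(\Phi)}{z-x}$$
maps the upper half plane to the lower one. Its argument
$$-\arg z+\sum_{x\in X}\big(\arg(z-q^{-2}x)-\arg(z-x)\big)$$
therefore lies in $(-\pi,0)$. Let $\nu(t)$ be the number of $x\in X$ such that $t$ lies between $x$ and $q^{-2}x$. The boundary value of the argument at a generic real point $t$ is $-\pi\nu(t)$ if $t>0$, and $-\pi+\pi\nu(t)$ if $t<0$. Hence $\nu\le1$, which says that $\Phi_i$ comes from an $i$-separated monomial.

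Now let $\Phi$ be arbitrary. Apply operators $E_i[x]$ with $r_{i,x}<0$ to a non-zero vector of $V_\Phi$ for as long as possible. We arrive at an eigenvalue of the kind just considered. On the way back each $F_i[x]$ is non-zero, so it is applied at a point where $r_{i,x}>0$. By Lemma \ref{signs} every step preserves $i$-separatedness.
\end{proof}

Suppose that $m$ occurs and that all its exponents of colour $i$ are non-negative. Apply Proposition \ref{spectrum} and Lemma \ref{signs} to the elements of $X_i^+(m)$ in order of decreasing modulus. We find that $m\prod_{x\in X_i^+(m)}A_{i,x}^{-1}$ occurs. We call this operation a {\em sweep} of the colour $i$.

\section{Construction of unitary modules}\label{sec:constr}
\subsection{Modules from sets of monomials}
\begin{prop}\label{construct}
Let $\MC$ be a set of separated monomials with the following properties.

$(1)$ If $m\in\MC$ and $\pm r_{i,x}(m)>0$, then $mA_{i,x}^{\mp1}\in\MC$.

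$(2)$ There is a degree function $\MC\to\Z_{\ge0}$ with finite fibres which changes by $\pm1$ under the moves in $(1)$.

$(3)$ Exactly one element $m_0\in\MC$ has no negative exponent.

Then $L(m_0)$ is unitary. It has an orthonormal basis $|m\rangle$ $(m\in\MC)$ in which $K_i^\pm(z)|m\rangle=\Psi_i^m(z)|m\rangle$ and
\begin{equation}\label{action}
\begin{split}
F_i(z)|m\rangle&=\sum_{x:\,r_{i,x}(m)>0}\sqrt{r_{i,x}(m)}\;\delta(x/z)\,|mA_{i,x}^{-1}\rangle,\\
E_i(z)|m\rangle&=\sum_{x:\,r_{i,x}(m)<0}\sqrt{-r_{i,x}(m)}\;\delta(x/z)\,|mA_{i,x}\rangle .
\end{split}
\end{equation}
\end{prop}
\begin{proof}
For $\alpha=(i,x)$ let $E_\alpha$, $F_\alpha$ be the coefficients of $\delta(x/z)$ in \eqref{action}. Since $\gamma_{ii}(x,x)=-1$, we have $r_\alpha(mA_\alpha^{\mp1})=-r_\alpha(m)$ for the moves in (1). Hence the real matrices $E_\alpha$ and $F_\alpha$ are transposes of each other, $F_\alpha^2=0$, and $[E_\alpha,F_\alpha]|m\rangle=r_\alpha(m)|m\rangle$. The relations \eqref{KF} are clear. The relations among the $E$'s follow from those among the $F$'s by transposition. To obtain \eqref{EF} and \eqref{FF} it remains to show, for distinct $\alpha=(i,x)$ and $\beta=(j,y)$, that
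\begin{equation}\label{two}
E_\alpha F_\beta=F_\beta E_\alpha,\qquad h_{ij}(x,y)F_\alpha F_\beta=g_{ij}(x,y)F_\beta F_\alpha .
\end{equation}
Put $\gamma=\gamma_{ij}(x,y)$, with $\gamma=1$ if $a_{ij}=0$.

Suppose that $\gamma\ne0,\infty$. Then
$$r_\alpha(mA_\beta^{\mp1})=\gamma^{\pm1}r_\alpha(m),\qquad r_\beta(mA_\alpha^{\mp1})=\gamma^{\mp1}r_\beta(m).$$
All four products in \eqref{two} kill $|m\rangle$ unless both $r_\alpha=r_\alpha(m)$ and $r_\beta=r_\beta(m)$ are non-zero, so assume that they are. The monomial $A_\beta$ involves neither $Y_{i,x/q}$ nor $Y_{i,qx}$. By Lemma \ref{signs} the move $\beta$ therefore preserves the sign of $r_\alpha$, and so $\gamma>0$. The two sides of the first identity vanish on $|m\rangle$ unless $r_\alpha<0<r_\beta$, and then both have the coefficient $\sqrt{-\gamma r_\alpha r_\beta}$. The products $F_\alpha F_\beta$ and $F_\beta F_\alpha$ vanish on $|m\rangle$ unless $r_\alpha,r_\beta>0$. Their coefficients are then $\sqrt{\gamma r_\alpha r_\beta}$ and $\sqrt{\gamma^{-1}r_\alpha r_\beta}$, as required.

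Suppose that $\gamma=0$. Then $\Psi_i$ has no pole at $x$ after multiplication by $A_\beta^{-1}$, and $\Psi_j$ has no pole at $y$ after multiplication by $A_\alpha$. Thus $F_\alpha F_\beta=E_\alpha F_\beta=F_\beta E_\alpha=0$, and \eqref{two} holds.

Suppose that $\gamma=\infty$. By symmetry $F_\beta F_\alpha=0$, which is the second identity. If $E_\alpha F_\beta|m\rangle\ne0$, then $mA_\alpha A_\beta^{-1}\in\MC$ and its function $\Psi_j$ has a double pole at $y$. If $F_\beta E_\alpha|m\rangle\ne0$, then its function $\Psi_i$ has a double pole at $x$. Both are impossible for a separated monomial, so the first identity holds.

We turn to \eqref{Serre}. Let $\Sigma$ be a Serre element in $F_{i,0}$ and $F_{j,0}$. The relations already proved imply that $\Sigma$ commutes with all $E_{k,0}$ \cite[Chapter 4]{J}. So $\Sigma^*$ commutes with all $F_{k,0}$. It also kills $\bigcap_k\ker E_{k,0}$. By (2) and positivity of the form, this subspace generates the whole space under the $F_{k,0}$. Hence $\Sigma=0$. The monomials $A_{i,x},A_{j,y}$ of two given colours are multiplicatively independent, as in finite type. Therefore each matrix element of the left-hand side of \eqref{Serre} is a symmetrized product of delta functions times a matrix element of $\Sigma$, and it vanishes.

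We have obtained a unitary module with simple spectrum. If $m\ne m_0$, then some $X_i^-(m)$ is non-empty, and its element of least modulus has $r_{i,x}(m)<0$. So every $m$ is joined to $m_0$ by moves, and each move can be reversed. The module is irreducible with highest weight $m_0$.
\end{proof}

\subsection{Paths on a cylinder}\label{sec:cyl}
Assume that $\kappa^n$ is real. Define $N$ and a real number $\tau$ by
\begin{equation}\label{Ntau}
N=\begin{cases}n&\text{if }\kappa^n>0,\\2n&\text{if }\kappa^n<0,\end{cases}\qquad\kappa^N=q^\tau .
\end{equation}
For $u\in\C^\times$ and $(e,a)\in\Z\times\R$ put
$$y_u(e,a)=Y_{e\bmod n,\;u\kappa^{-e}q^a}.$$
We call $e$ the column and $a$ the height. Two points give the same variable exactly when they differ by a power of the translation $T(e,a)=(e+N,a+\tau)$. Two of the variables of the same colour have spectral parameters with positive ratio if their columns are congruent modulo $N$, and with negative ratio otherwise. If $\kappa^n<0$, the families $y_u$ and $y_{-u}$ coincide. If $\kappa^n>0$, they are disjoint, and parameters of the same colour taken from the two families have negative ratio.

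Write $y=y_u$. The monomial $A^{-1}_{e,\,u\kappa^{-e}q^{a+1}}$ equals
\begin{equation}\label{flip}
y(e,a)^{-1}\,y(e,a+2)^{-1}\,y(e-1,a+1)\,y(e+1,a+1).
\end{equation}
Multiplication by it will be called the {\em flip} at $(e,a)$.

Let $S\subset\Z\times\R$ be a union of finitely many $T$-orbits, and put $m_u(S)=\prod_{s\in S/T}y_u(s)$.

\begin{df}\label{def:adm}
The set $S$ is admissible if it is empty, or it is a single orbit and $|\tau|\ge N$, or it can be enumerated as $(e_j,a_j)_{j\in\Z}$ in such a way that
\begin{equation}\label{snake}
a_{j+1}-a_j-|e_{j+1}-e_j|\in\{2,4,6,\dots\}\qquad\text{for all }j.
\end{equation}
\end{df}

The reflection $e\mapsto-e$ preserves \eqref{flip} and \eqref{snake} and changes the sign of $\tau$. In the proofs we may therefore assume that $\tau\ge0$, and we will do so.

A {\em path} is a function $P:\Z\to\R$ with $|P(e+1)-P(e)|=1$. Its local minima and maxima are called valleys and peaks, or together corners. The {\em centre} of a corner in column $e$ is the number $P(e-1)=P(e+1)$. Translates of paths are given by $(TP)(e)=P(e-N)+\tau$. If $P$ and $T^kP$ $(k\ge1)$ both have a corner in column $e$, then the difference of the centres satisfies
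\begin{equation}\label{self}
P(e-kN+1)+k\tau-P(e-1)\ \ge\ 2+k(\tau-N).
\end{equation}

For $s=(e_0,a)$ let $\Gamma_s(e)=a+|e-e_0|$. A {\em configuration} on $S$ is a family of paths $P_s$ $(s\in S)$ such that $P_{Ts}=TP_s$ and $P_s(e)=\Gamma_s(e)$ for large $|e|$. Then $P_s\ge\Gamma_s$, and $P_s$ is the boundary of a Young diagram. The monomial of a configuration is the product of $y(v)$ over the $T$-orbits of its valleys $v$ and of $y(v)^{-1}$ over the $T$-orbits of its peaks $v$. For $P_s=\Gamma_s$ we get $m_u(S)$. Raising a valley $(e,a)$ and all its translates to peaks performs the flip at $(e,a)$.

For a non-empty admissible $S$ we define a set of configurations $\CC(S)$ as follows.
\begin{itemize}
\item[(a)] If $S$ is one orbit and $\tau>N$, take all configurations.
\item[(b)] If $S$ is one orbit and $\tau=N$, take those in which no run of $N$ consecutive up-steps is followed by a down-step.
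\item[(c)] If $S$ has at least two orbits, take those with $P_{s_j}<P_{s_{j+1}}$ for all $j$, where $s_j=(e_j,a_j)$ is the enumeration \eqref{snake}.
\end{itemize}
The set $\CC(\emptyset)$ consists of the empty configuration.

\begin{prop}\label{paths}
Let $S$ be admissible. Distinct elements of $\CC(S)$ have distinct monomials, and these monomials form a set which satisfies the hypotheses of Proposition \ref{construct}, with $m_0=m_u(S)$.
\end{prop}
\begin{proof}
We claim first that the centres of corners in one column are at distance at least 2, and that no peak coincides with a valley. In case (a) this follows from \eqref{self}. In case (c) distinct paths are at distance at least 2 in every column, by the parity condition in \eqref{snake}, and both claims follow. In case (b) the first claim follows from \eqref{self}. For the second, note that $T^kP\ge P$, with equality in column $e$ only if the $kN$ steps of $P$ before $e$ go up. A peak of $P$ at such a place is forbidden.

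Thus the monomials are separated, and the sets $X^+_i$ and $X^-_i$ correspond to the valleys and the peaks. By Lemma \ref{signs}, the moves in Proposition \ref{construct}(1) are the following. One may raise a valley $(e,a)$ if there is no valley at $(e,a+2)$, and one may lower a peak $(e,a)$ if there is no peak at $(e,a-2)$. We must check that $\CC(S)$ is stable under these moves.

In case (a) there is nothing to check. In case (c), a path which passes through $(e,a+2)$ and lies above a valley $(e,a)$ has a valley there itself. The same holds for peaks, so the moves keep the paths disjoint.

Consider case (b). If raising a valley in column $e$ creates a forbidden run, then before the move $P$ has exactly $N-1$ up-steps from column $e-N$ to column $e-1$. So $P$ has a valley in column $e-N$, and $TP$ has a valley at $(e,P(e)+2)$. The move is therefore not one of ours. Similarly, if lowering a peak in column $e$ creates a forbidden run, then $P$ has exactly $N-1$ up-steps from column $e+1$ to a peak in column $e+N$. Then $T^{-1}P$ has a peak at $(e,P(e)-2)$, and again the move is not one of ours.

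Only the configuration $(\Gamma_s)$ has no peak. In any other configuration the lowest peak of some column can be lowered. If two configurations have the same monomial, we lower the same peak in both, and induction on the number of boxes shows that they are equal. The number of boxes of the Young diagrams, counted modulo $T$, is the required degree function.
\end{proof}

If $\kappa^n>0$ and $S,S'$ are admissible, we may multiply the monomials of $\CC(S)$ in the variables $y_u$ by those of $\CC(S')$ in the variables $y_{-u}$. The products are separated, because the new ratios are negative. By Lemma \ref{signs} the moves act on the two factors independently. So Proposition \ref{construct} applies also to $m_0=m_u(S)m_{-u}(S')$.

\section{Classification of unitary highest weight modules}\label{sec:class}
Let $V$ be as in section \ref{sec:spec}, and let $m\ne1$ be a monomial without negative exponents which occurs in $V$. By Proposition \ref{spectrum}, the highest weight of a non-trivial unitary module $L(\Psi)$ is such a monomial. We will show that $m$ is one of the highest weights of section \ref{sec:cyl}.

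\subsection{Reduction to the cylinder}
\begin{lemma}\label{real}
The number $\kappa^n$ is real, and $m$ is a product of variables $y_u$ and $y_{-u}$ for some $u$.
\end{lemma}
\begin{proof}
After rotating the colours we may assume that $m$ contains a factor $Y_{0,u}$. Sweep the colours $0,1,\dots,n-2$ in this order. This is possible, because a colour has no negative exponents before it is swept. Each factor $Y_{j,y}$ of $m$ $(0\le j\le n-1)$ gives rise to a factor $Y_{n-1,(q/\kappa)^{n-1-j}y}$. In addition $Y_{0,u}$ gives rise to $Y_{n-1,q\kappa u}$. Nothing cancels in the colour $n-1$, and the resulting monomial is separated. Hence $\kappa^n$ and all the numbers $\kappa^jy/u$ are real.
\end{proof}

When the families $y_u$ and $y_{-u}$ are distinct, flips in one of them do not involve the other. It is thus enough to consider the part $m_u(S)$ of $m$ in the variables $y=y_u$. We assume that $S$ is non-empty and that $\tau\ge0$. Proposition \ref{spectrum} and Lemma \ref{signs} give two rules for the monomials which occur.
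\begin{itemize}
\item[(R1)] No exponent exceeds 1. If $y(e,a)$ and $y(e,b)$ have positive exponents and $a\ne b$, then $|a-b|\ge2$.
\item[(R2)] If $y(e,a)$ has a positive exponent and $y(e,a+2)$ does not, then the monomial obtained by the flip at $(e,a)$ occurs.
\end{itemize}
In particular we can sweep a single column, taken modulo $N$, if it has no negative exponents.

\begin{lemma}\label{bound}
We have $\tau\ge N$. If $\tau=N$, then $S$ is a single orbit.
\end{lemma}
\begin{proof}
By a translation we may assume $(0,0)\in S$. Let $1\le c\le N-1$. Sweep the columns $0,1,\dots,c-1$ and then the columns $-1,-2,\dots,c+1-N$. These are all the columns modulo $N$ except $c$. The column $c$ receives the factors $y(c,c)$ and $y(c-N,N-c)=y(c,N-c+\tau)$. By (R1),
$$|N+\tau-2c|\ge2\qquad(1\le c\le N-1).$$
The numbers $N+\tau-2c$ decrease in steps of 2 from $\tau+N-2>0$ to $\tau-N+2$. Hence $\tau-N+2\ge2$.

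Now let $\tau=N$. The quantity $a-e$ is then $T$-invariant, and we record $y(e,a)$ by the power $\xi^{a-e}$. Let $u_t(\xi)$ record the column $t$ of $m_u(S)$ for $0\le t<N$, and put $u_t=0$ for $t\ge N$. Sweep the columns $t=0,1,2,\dots$ in turn, going round the cylinder indefinitely. Let $U_t$ record the column $t$ just before the $t$-th sweep, and put $U_t=0$ for $t<0$. By \eqref{flip}, that sweep leaves $-\xi^2U_t$ in column $t$, adds $U_t$ to column $t+1$, and adds $\xi^2U_t$ to column $t-1$. Therefore
$$U_t-U_{t-1}=u_t+\xi^2(U_{t-N+1}-U_{t-N}).$$
By induction $U_t-U_{t-1}$ has non-negative coefficients. So all the sweeps are possible, and $U_t$ increases coefficientwise to $(u_0+\dots+u_{N-1})/(1-\xi^2)$. Each orbit of $S$ contributes to this limit an infinite progression of exponents with step 2. Two such progressions contain terms at distance at most 1, which contradicts (R1).
\end{proof}

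\subsection{Collisions of paths}
It remains to consider the case where $\tau>N$ and $S$ has $\ell\ge2$ orbits. For $s=(e,a)$ and $s'=(e',a')$ write $s\prec s'$ if $\Gamma_s+2\le\Gamma_{s'}$, that is, if $a'-a\ge|e'-e|+2$. This relation is transitive. Note also that $\Gamma_s<\Gamma_{Ts}$.

An {\em obstacle} to a valley $(e,a)$ of a configuration is a valley $(e,a+2)$ or a peak $(e,a)$ of another path. Suppose that the monomial of a configuration occurs and that one of its valleys has no obstacle. By (R2) we can raise this valley, and the new monomial occurs. The centre of an obstacle is at distance exactly 2 from that of the valley. Hence, by \eqref{self}, the translates of a path never provide an obstacle to it.

\begin{lemma}\label{chain}
Any two points of $S$ in different orbits are comparable under $\prec$.
\end{lemma}
\begin{proof}
Call a pair of points {\em bad} if they lie in different orbits and are not comparable, and suppose that bad pairs exist. Choose a bad pair $s=(0,a)$, $s'=(d,a')$ with the horizontal distance $d$ as small as possible. By (R1), $d\ge1$. Among the bad pairs in these two columns choose one with $a+a'$ as large as possible.

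For $0\le e\le d$ put
$$f(e)=\Gamma_s(e)-\Gamma_{s'}(e)=a-a'-d+2e .$$
Since the pair is bad, $f(0)<2$ and $f(d)>-2$. Let $c$ be the largest integer in $[0,d]$ with $f(c)<2$. Then
$$|f(c)|<2,\qquad f(e)<0\ \ (e<c),\qquad f(e)\ge2\ \ (e>c).$$
We claim that $S$ contains no point $t$ of either of the forms
\begin{equation}\label{forbid}
(e,\Gamma_s(e)+2)\quad(0\le e<c),\qquad\qquad(e,\Gamma_{s'}(e)+2)\quad(c<e\le d).
\end{equation}

Let $t$ be of the first form. Then $s\prec t$, so $t\prec s'$ is impossible. The relation $s'\prec t$ would give $f(e)\ge0$. Thus $t$ and $s'$ are not comparable, and by the choice of the pair they lie in one orbit. Since $e<d$, we have $t=T^{-k}s'$ with $k\ge1$. But then $\Gamma_s+2\le\Gamma_t<\Gamma_{s'}$, a contradiction.

Let $t$ be of the second form. Then $s'\prec t$, so $t\prec s$ is impossible. The relation $s\prec t$ would give $f(e)\le0$. As before it follows that $t=T^ks$ with $k\ge1$. Comparing heights we get $f(e)=2-k(\tau-N)<2$, a contradiction. The claim is proved.

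Start from the configuration $(\Gamma_t)_{t\in S}$. In the path of $s'$ raise successively the valleys $(e,\Gamma_{s'}(e))$ for $e=d,d-1,\dots,c+1$. By \eqref{forbid} there are no obstacles. Let $P'$ be the resulting path. It satisfies $P'\le\Gamma_{s'}+2$ and has a valley at $(c,\Gamma_{s'}(c))$. If $c<d$, its other corners are a peak in column $c+1$ and a valley in column $d+1$.

Next, in the path of $s$ raise the valleys $(e,\Gamma_s(e))$ for $e=0,1,\dots,c-1$. By \eqref{forbid}, an obstacle could only arise when $c<d$, as a corner of some $T^kP'$ in one of the columns $0,\dots,c-1$. Then $k\le-1$, and the column $e_t$ of $t=T^ks'$ satisfies $-1\le e_t\le d-N$. As $N\ge3$, this gives $|e_t|<d$. So $t$ is comparable with $s$. Since $\Gamma_t<\Gamma_{s'}$, we cannot have $s\prec t$. Hence $t\prec s$, and $T^kP'\le\Gamma_t+2\le\Gamma_s$.

The obstacle must therefore be the peak of $T^kP'$. It lies in a column $e\in[0,e_t]$ where $\Gamma_s(e)-\Gamma_t(e)=2$. On $[0,e_t]$ the function $\Gamma_s-\Gamma_t$ is strictly increasing and is at least 2, so $e=0$. Thus the peak is the point $s$ itself. Then $T^{-k}s=(c+1,\Gamma_{s'}(c+1)+2)$ belongs to $S$, contrary to \eqref{forbid}. So there are no obstacles.

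We have reached a configuration whose monomial occurs, and which has valleys at $(c,\Gamma_s(c))$ and $(c,\Gamma_{s'}(c))$ on two different paths. All its peaks lie in columns congruent to $c\pm1$ modulo $N$, so nothing cancels in column $c$. Since $|f(c)|<2$, this contradicts (R1).
\end{proof}

\begin{lemma}\label{parity}
The set $S$ satisfies \eqref{snake}.
\end{lemma}
\begin{proof}
By Lemma \ref{chain} the points of $S$ have distinct heights. Enumerate them as $s_j$ by increasing height. Then $Ts_j=s_{j+\ell}$. Consecutive points lie in different orbits, so $s_j\prec s_{j+1}$.

Put $s=s_j$ and $s'=s_{j+1}=(e',a')$. We have $a'-\Gamma_s(e')\ge2$, and we must show that this number is an even integer. If it is not, there is a $b\in\Gamma_s(e')+2\Z_{\ge0}$ with $a'-2<b<a'$. Define
$$P(e)=\max\Big(\Gamma_s(e),\ b+1-\big|\,|e-e'|-1\,\big|\Big).$$
This is a path which equals $\Gamma_s$ for large $|e|$. It satisfies $P<\Gamma_{s'}$ and has a valley at $(e',b)$.

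We can pass from $\Gamma_s$ to $P$ by raising valleys: at each step, raise a lowest point among those at which the current path is below $P$. Leave the other orbits unchanged. Throughout the process the paths of index greater than $j$ are $\ge\Gamma_{s'}$. The paths of index less than $j$ are $<\Gamma_s$, since $T^{-k}P<\Gamma_{s_{j+1-k\ell}}\le\Gamma_s$ for $k\ge1$. Hence there are no obstacles.

The final monomial occurs. No other path passes through $(e',b)$ or $(e',a')$, so it contains $y(e',b)\,y(e',a')$. This contradicts (R1).
\end{proof}

Lemmas \ref{real}--\ref{parity}, together with Propositions \ref{construct} and \ref{paths}, give our main result.

\begin{thm}\label{main}
Let $n\ge3$, $q>1$ and $\kappa\in\C^\times$. A non-trivial irreducible highest weight module of $U$ is unitary if and only if $\kappa^n$ is real and the highest weight has the form
$$m_u(S)\,m_{-u}(S')\quad\text{if }\kappa^n>0,\qquad\qquad m_u(S)\quad\text{if }\kappa^n<0,$$
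where $u\in\C^\times$ and the sets $S,S'$ are admissible in the sense of Definition \ref{def:adm}. The module then has an orthonormal eigenbasis indexed by $\CC(S)\times\CC(S')$, respectively by $\CC(S)$, on which the generators act by \eqref{action}.
\end{thm}

\begin{rmk}
Integrability of the module and simplicity of the spectrum were not assumed. Both are consequences of Definition \ref{def:unitary}.
\end{rmk}

\section{The continuous and the discrete series}\label{sec:cons}
\subsection{The Fock space}
We use the following properties of the module $F_M$ of \cite{VV,STU}, in which $p=q^n\kappa^{-n}$. It has a principal grading, for which $F_{i,k}$, $H_{i,k}$ and $E_{i,k}$ have degrees $1$, $0$ and $-1$. The dimension of the component of degree $d$ is the number of partitions of $d$. The horizontal subalgebra acts integrably, and the vacuum vector has weight $\Lambda_M$. It follows that the vacuum vector is a highest weight vector, whose eigenvalue is a single variable $Y_{M,y}$.

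\begin{cor}\label{fock}
$(1)$ If $p$ is real and $|p|<1$ or $|p|>q^{2n}$, then $F_M$ is irreducible and unitary.

$(2)$ If $p$ is not real, or if $1<|p|<q^{2n}$, then neither $F_M$ nor any non-trivial irreducible highest weight module is unitary.

$(3)$ If $p=1$ or $p=q^{2n}$, then $L(Y_{M,y})$ is unitary. Its restriction to the horizontal subalgebra is the irreducible module $V(\Lambda_M)$.
\end{cor}
\begin{proof}
The three cases correspond to $|\tau|>N$, to $\kappa^n\notin\R$ or $|\tau|<N$, and to $|\tau|=N=n$. In case (1), the subquotient $L(Y_{M,y})$ of $F_M$ has a basis indexed by all partitions, so it is the whole of $F_M$. Part (2) follows from Lemmas \ref{real} and \ref{bound}. In case (3), the basis is indexed by the $n$-regular partitions. Their generating function $\prod_{n\nmid j}(1-t^j)^{-1}$ is the principal character of the horizontal submodule $V(\Lambda_M)$ generated by the highest weight vector.
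\end{proof}

In particular the toroidal module $V(\Lambda_M)$ obtained in \cite{STU} at $p=1$ is unitary, and \eqref{action} gives all its matrix elements in an orthonormal basis.

\subsection{Quantization of the parameter}
\begin{cor}\label{discrete}
Let $\ell\ge2$. An admissible set with $\ell$ orbits exists if and only if $|\tau|=N+2k$ for an integer $k\ge\ell$. Up to translations of $\Z\times\R$, such sets correspond bijectively to pairs of dominant integral weights of $\widehat{\mathfrak{sl}}_\ell$ of levels $k-\ell$ and $k-\ell+N$, taken modulo simultaneous rotation of the Dynkin diagram. In particular, a unitary highest weight module of level at least $3$ can exist only if $\kappa^{2n}$ is an even power of $q$.
\end{cor}
\begin{proof}
Let $\tau\ge0$, and set
$$b_j^\pm=\tfrac12\big(a_{j+1}-a_j\pm(e_{j+1}-e_j)\big)-1 .$$
The condition \eqref{snake} says that all $b_j^\pm$ are non-negative integers. Invariance under $T$, with $\ell$ orbits, says that these sequences have period $\ell$ and that their sums over a period are $\frac12(\tau\pm N)-\ell$. We take them as the Dynkin labels of the two weights. For the last assertion, note that at level at least 3 one of the sets $S,S'$ has at least two orbits.
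\end{proof}

These are the labels of the modules of the unitary coset
$$(\widehat{\mathfrak{sl}}_\ell)_{k-\ell}\oplus(\widehat{\mathfrak{sl}}_\ell)_{N}\supset(\widehat{\mathfrak{sl}}_\ell)_{k-\ell+N}$$
of Goddard, Kent and Olive, apart from the weight of level $N$. We do not prove a relation with the coset algebra itself; see \cite{Ma} for the expected one.

\subsection{The types $D$ and $E$}
The quantum toroidal algebra of type $D_r^{(1)}$ or $E_r^{(1)}$ is defined by \eqref{KF}--\eqref{Serre} with the corresponding Cartan matrix and with $\mu_{ij}=0$. Here $A_{j,x}=Y_{j,qx}Y_{j,x/q}\prod_{i:\,a_{ij}=-1}Y_{i,x}^{-1}$. Definition \ref{def:unitary} and section \ref{sec:spec} apply without change.

\begin{prop}
In the types $D_r^{(1)}$ and $E_r^{(1)}$ the only unitary irreducible highest weight module is the trivial one.
\end{prop}
\begin{proof}
Split the nodes of the Dynkin diagram into two classes so that adjacent nodes lie in different classes. Starting from the highest weight, sweep the two classes alternately. A sweep acts linearly on the exponents, so we may follow each factor $Y_{j,y}$ of the highest weight separately.

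By induction, just before a sweep the descendants of $Y_{j,y}$ have a common parameter $y'$ in the class to be swept, and the parameter $qy'$ in the other class. Their exponent in the colour $i$ is $\langle h_i,w\Lambda_j\rangle$, where $w$ is the product of the simple reflections used so far. Powers of a Coxeter element of an infinite irreducible Coxeter group are reduced \cite{Sp}. Hence the elements $w$ are distinct, and the exponents in the class to be swept are non-negative. So all the sweeps are possible, and by Proposition \ref{spectrum} these exponents are $0$ or $1$. The exponents in the other class are then $0$ or $-1$, after the first sweep.

A weight of positive level is determined by its norm and its values on the coroots $h_i$. Thus $w\Lambda_j$ takes only finitely many values. This is impossible, because the stabilizer of $\Lambda_j$ in the affine Weyl group is finite. Hence the highest weight is $1$.
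\end{proof}

\begin{thebibliography}{99}
\bibitem{BMRT} Bershtein, M., Mukhin, E., Rybnikov, L. and Trufanov, A.: Athinization of irreducible $\widehat{\mathfrak{gl}}_n$-modules with dominant highest weights, Preprint (arXiv:2607.07653).
\bibitem{CP} Chari, V. and Pressley, A.: Quantum affine algebras, Comm. Math. Phys., {\bf 142} 261--283 (1991).
\bibitem{ER} Eswara Rao, S.: Unitary modules for EALAs co-ordinatized by a quantum torus, Comm. Algebra, {\bf 31} (2003).
\bibitem{ES} Etingof, P. and Stoica, E., with an appendix by Griffeth, S.: Unitary representations of rational Cherednik algebras, Represent. Theory, {\bf 13} 349--370 (2009).
\bibitem{FFJMM} Feigin, B., Feigin, E., Jimbo, M., Miwa, T. and Mukhin, E.: Quantum continuous $\mathfrak{gl}_\infty$: tensor products of Fock modules and $W_n$-characters, Kyoto J. Math., {\bf 51} 365--392 (2011).
\bibitem{FJMM} Feigin, B., Jimbo, M., Miwa, T. and Mukhin, E.: Representations of quantum toroidal $\mathfrak{gl}_n$, J. Algebra, {\bf 380} 78--108 (2013).
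\bibitem{FM} Freitas, M. and Mukhin, E.: Thin modules for quantum toroidal $\mathfrak{gl}_n$, Preprint (arXiv:2611.41233).
\bibitem{FR} Frenkel, E. and Reshetikhin, N.: The $q$-characters of representations of quantum affine algebras and deformations of $W$-algebras, Contemp. Math., {\bf 248} 163--205 (1999).
\bibitem{FQS} Friedan, D., Qiu, Z. and Shenker, S.: Conformal invariance, unitarity, and critical exponents in two dimensions, Phys. Rev. Lett., {\bf 52} 1575--1578 (1984).
\bibitem{GKV} Ginzburg, V., Kapranov, M. and Vasserot, E.: Langlands reciprocity for algebraic surfaces, Math. Res. Lett., {\bf 2} 147--160 (1995).
\bibitem{GKO} Goddard, P., Kent, A. and Olive, D.: Unitary representations of the Virasoro and super-Virasoro algebras, Comm. Math. Phys., {\bf 103} 105--119 (1986).
\bibitem{Gr} Griffeth, S.: Unitary representations of cyclotomic rational Cherednik algebras, arXiv:1106.5094.
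\bibitem{J} Jantzen, J. C.: Lectures on quantum groups, Graduate Studies in Mathematics {\bf 6}, Amer. Math. Soc. (1996).
\bibitem{KR} Kac, V. and Radul, A.: Quasifinite highest weight modules over the Lie algebra of differential operators on the circle, Comm. Math. Phys., {\bf 157} 429--457 (1993).
\bibitem{Ma} Manabe, M.: $n$-th parafermion $\mathcal W_N$ characters from $U(N)$ instanton counting on $\C^2/\Z_n$, arXiv:2004.13960.
\bibitem{Mi} Miki, K.: Representations of quantum toroidal algebra $U_q(sl_{n+1,tor})$ $(n\ge2)$, J. Math. Phys., {\bf 41} 7079--7098 (2000).
\bibitem{MY} Mukhin, E. and Young, C. A. S.: Path description of type B $q$-characters, Adv. Math., {\bf 231} 1119--1150 (2012).
\bibitem{NT} Nazarov, M. and Tarasov, V.: Representations of Yangians with Gelfand--Zetlin bases, J. Reine Angew. Math., {\bf 496} 181--212 (1998).
\bibitem{STU} Saito, Y., Takemura, K. and Uglov, D.: Toroidal actions on level 1 modules of $U_q(\sll)$, Transform. Groups, {\bf 3} 75--102 (1998).
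\bibitem{Sp} Speyer, D.: Powers of Coxeter elements in infinite groups are reduced, Proc. Amer. Math. Soc., {\bf 137} 1295--1302 (2009).
\bibitem{TU1} Takemura, K. and Uglov, D.: The orthogonal eigenbasis and norms of eigenvectors in the spin Calogero--Sutherland model, J. Phys. A, {\bf 30} 3685--3717 (1997).
\bibitem{TU2} Takemura, K. and Uglov, D.: Representations of the quantum toroidal algebra on highest weight modules of the quantum affine algebra of type $\mathfrak{gl}_N$, Publ. RIMS, {\bf 35} 407--450 (1999).
\bibitem{VV} Varagnolo, M. and Vasserot, E.: Double-loop algebras and the Fock space, Invent. Math., {\bf 133} 133--159 (1998).
\end{thebibliography}
\end{document}
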